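\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Kuperberg's 3-manifold invariant without Heegaard moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Kuperberg's theorem that an involutory
Hopf algebra of invertible dimension defines an invariant of compact,
oriented 3-manifolds. Cutting convex cells by planes shows that the state
sum is the same on all cell decompositions. A mapping cylinder shows that
every generalized Heegaard diagram computes this common value. The proof
does not use Cerf theory, the Reidemeister--Singer theorem, the theorems of
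Alexander and Pachner, or the existence theorem for integrals.
\end{abstract}

\section{Introduction}

Kuperberg \cite{Ku} assigned a scalar $\sharp(D,H)$ to a Heegaard diagram $D$
and a finite-dimensional, involutory Hopf algebra $H$ whose dimension is
invertible in the ground field. His main theorem \cite[Theorem 5.1]{Ku} says
that this scalar depends only on $H$ and the 3-manifold described by $D$.
We will prove that theorem more simply and in its full generality. The field
is arbitrary, the manifold may be disconnected and may have both upper and
lower boundary, and there is no condition on the complement of the circles of
$D$. We do not treat the separate result \cite[\S8]{Ku} that a formal version
of the invariant is complete.

One usually shows that a state sum is topological by checking it against a
list of moves. The hard part is to know that the list suffices. Kuperberg
uses five moves on Heegaard diagrams, and he derives their sufficiency from
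Cerf's stratification of the space of smooth functions. Later treatments
quote the Reidemeister--Singer theorem in its form for diagrams, which
includes a theorem on handle slides \cite{KV}, or they rely on a calculus of
moves for triangulations \cite{CFS,BW1,BW2} or spines \cite{MST}.

We replace these theorems by two observations. First, two decompositions of a
convex body into convex cells become equal when both are cut by enough
planes. A state sum on cell decompositions is therefore topological if it
survives cutting one cell in two. Second, the lower half of a Heegaard
splitting is the mapping cylinder of a map from the Heegaard surface to a
graph. In the state sum, each cell of the surface cancels the cell beneath
it, and what remains is the state sum of the diagram. Thus each diagram is
evaluated directly. We never have to compare two Heegaard surfaces, or two
disk systems for one surface. Apart from the first properties of an
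antipode, we quote only the basic facts about triangulating PL maps and
smooth manifolds.

The group algebra of a finite group is a useful guide. There the state sum
counts labelings of the edges by group elements with trivial product around
each face. Cutting an edge writes a generator as a product of two. Cutting a
face adds a generator and a relation that defines it. Cutting a 3-cell adds
a relation that follows from the others. The same three statements hold for
$H$, once we record the cyclic order of the faces around each edge.

\subsection{Credits}

The state sum, including its form on a triangulation, is Kuperberg's, and the
local computations in Section~\ref{s:sum} are relatives of his. Chung, Fukuma
and Shapere \cite{CFS} studied it on general polyhedral lattices. Merging
cells was used for the Turaev--Viro invariant by Girelli, Oeckl and Perez
\cite{GOP} and by Kirillov and Balsam \cite{KB}. Kirillov \cite{Ki} proved
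that bisections connect any two cell decompositions, using Alexander's
theorem. Cutting by hyperplanes is a classical device, and Siebenmann
\cite{Si} used linear bisections to prove that Heegaard splittings of a closed
manifold are stably equivalent. The algebraic identities in
Section~\ref{s:hopf} are known; see Larson and Radford \cite{LR}. The
contribution here is the short route through these ideas, and in particular
the cancellation in Section~\ref{s:proof} that reaches an arbitrary
generalized diagram.

\section{\label{s:hopf}Hopf algebras}

Throughout, $H$ is a finite-dimensional Hopf algebra with counit $\eps$ and
antipode $S$. We assume that $S^2=I$ and that $d=\dim H$ is non-zero in the
ground field. The same then holds for $H^*$. We write the $n$-fold coproduct
of $x$ as $x_1\otimes\cdots\otimes x_n$, with summation understood; for $n=0$
it is $\eps(x)$. The antipode of any Hopf algebra reverses products and
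coproducts and preserves $1$ and $\eps$ \cite[Proposition 4.0.1]{Sw}. The
antipode axiom and its image under $S$ therefore read
\begin{equation}\label{e:antipode}
x_1S(x_2)=S(x_1)x_2=x_2S(x_1)=S(x_2)x_1=\eps(x)1.
\end{equation}

Let $\ell_a$ be left multiplication by $a$, and put $t(a)=\Tr(\ell_a)/d$. Let
$c\in H=H^{**}$ be the same functional for $H^*$. Then $t(1)=1$ and
$t(ab)=t(ba)$. Dually, $\eps(c)=1$ and $c_1\otimes\cdots\otimes c_n$ is
cyclically symmetric.

\begin{lemma}\label{l:trace}
For all $a\in H$,
$$t(a_1)a_2=t(a)1,\quad t\circ S=t,\quad ca=\eps(a)c,\quad S(c)=c,\quad
t(c)=1/d.$$
\end{lemma}
\begin{proof}
For $\phi\in H^*$ put $\rho_\phi(x)=x_1\phi(x_2)$. By \eqref{e:antipode},
\begin{align*}
\rho_{\phi_1}\ell_a\rho_{S(\phi_2)}(x)
 &=a_1x_1\,\phi(a_2x_2S(x_3))=\phi(a_2)\,a_1x,\\
\ell_a\rho_{S(\phi_2)}\rho_{\phi_1}(x)
 &=ax_1\,\phi(x_3S(x_2))=\phi(1)\,ax.
\end{align*}
The two operators have the same trace, which is the first identity. In $H^*$
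it says that $t\phi=\phi(1)t$ for all $\phi$. Applying $S$ gives
$\phi S(t)=\phi(1)S(t)$ for all $\phi$, so $t=tS(t)=S(t)$. The next two
identities are the first two for $H^*$. Finally, $\ell_c(x)=\eps(x)c$, so
$\Tr(\ell_c)=\eps(c)=1$.
\end{proof}

\begin{corollary}\label{c:pull}
For all $x,y\in H$,
$$t(x_1y)\,S(x_2)=t(xy_1)\,y_2.$$
In particular, $t(c_1y)\,S(c_2)=y/d$.
\end{corollary}
\begin{proof}
Use $t(a)1=t(a_1)S(a_2)$ with $a=xy_1$, and then \eqref{e:antipode}:
$$t(xy_1)\,y_2=t(x_1y_1)\,y_3S(y_2)S(x_2)=t(x_1y)\,S(x_2).$$
For $x=c$ we have $t(cy_1)y_2=t(c)y=y/d$.
\end{proof}

\section{\label{s:cells}Heegaard diagrams and cell decompositions}

Following \cite{Ku}, a \emph{bordism} is a compact, oriented 3-manifold $M$
with each boundary component labeled upper or lower, considered up to
\emph{punctures}. A puncture removes an open ball and gives the new sphere
either label. We write $\bd_-M$ for the lower boundary, and $\hat M$ for $M$
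with a cone attached to each component of $\bd_-M$.

A (generalized) \emph{Heegaard diagram} $D$ is a closed, oriented surface
$\Sigma$ with two transverse families of disjoint circles, the lower circles
$\alpha$ and the upper circles $\beta$. Its bordism $M_D$ is
$\Sigma\times[0,1]$ with 2-handles attached along the circles
$\alpha\times0$ and $\beta\times1$. The boundary on the side of $0$ is lower
and the rest is upper. We use the product orientation.

We work in the PL category, which covers the smooth setting of \cite{Ku}. By
Whitehead's theorem \cite{Wh}, \cite[\S10]{Mu}, a compact smooth manifold has a
smooth triangulation, unique up to a PL homeomorphism arbitrarily close to the
identity. Taking the handles to be subcomplexes, we see that diagrams of the
same smooth bordism are diagrams of the same PL bordism.

A \emph{cell decomposition} of a compact polyhedron is a finite family of PL
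balls, the cells, whose interiors partition it and whose boundaries are
unions of cells. Cells of dimension 0, 1 and 2 are \emph{vertices},
\emph{edges} and \emph{faces}. A \emph{bisection} divides one $k$-cell into two
$k$-cells and a $(k-1)$-cell between them, as a hyperplane divides a convex
body. The boundary of the new $(k-1)$-cell must be a union of old cells.

\begin{proposition}\label{p:cut}
Any two cell decompositions $X$ and $X'$ of a compact polyhedron are connected
by bisections and their inverses, through subdivisions of $X$ or of $X'$.
\end{proposition}
\begin{proof}
Fix a PL homeomorphism $h_B$ from each cell $B$ of $X$ or $X'$ to a simplex.
There is a triangulation $K$ in which every $B$ is a subcomplex and every
$h_B$ is linear on simplices \cite[Chapter 2]{RS}. By symmetry it suffices to
connect $X$ to $K$. Replace the cells of $X$ by their triangulations one at a
time, in order of increasing dimension. At the step for a $k$-cell $B$, use
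$h_B$ to regard $B$ as a convex set in $\R^k$. We must connect two
decompositions of $B$ into convex cells. One consists of $B$ itself and the
simplices of $K$ in $\bd B$. The other consists of all simplices of $K$ in $B$.

Cutting such a decomposition by a hyperplane is a sequence of bisections:
take the cells with points on both sides, in order of increasing dimension,
and bisect each along the hyperplane. Cells outside $B$ are left alone, and
their boundaries remain unions of cells.

Cut both decompositions by all hyperplanes spanned by $(k-1)$-simplices of $K$
in $B$. These hyperplanes partition $\R^k$ into strata, according to the signs
($+$, $0$ or $-$) of their equations. Each open simplex in $B$ is a union of
strata, since it is defined by the signs of the barycentric coordinates of a
$k$-simplex containing it. Hence so is the interior of $B$. The two results
therefore agree: their open cells are the strata that lie in $B$.
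\end{proof}

Next we build a cell decomposition $X_D$ of $\hat M_D$. We assume that
\begin{itemize}
\item[$(*)$] the two sides of each lower circle lie in different components
of the complement of the lower circles.
\end{itemize}
Thicken each lower circle to a thin annulus $\alpha\times I$ in $\Sigma$. The
closures of the components of the rest of $\Sigma$ are the \emph{regions}.
Give each upper circle $\beta$ a nearby parallel copy $\beta'$, and arrange
that $\beta$ and $\beta'$ cross the annuli in segments $p\times I$. Choose a
cell decomposition $Y$ of $\Sigma$ in which all $\beta$ and $\beta'$ are unions
of edges and each annulus $\alpha\times I$ is a ring of rectangles
$s\times I$. (Cut the annuli along enough segments $p\times I$, and extend
over the regions.)

Attach to each region $R$ a cone $v_R*R$. Attach to each annulus a solid
cylinder $(v*\alpha)\times I$, and glue its two end disks to the cones over the
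two boundary circles of the annulus. Its axis $e_\alpha=v\times I$ joins two
apexes $v_R$, which are distinct by $(*)$. The result is the lower half of
$\hat M_D$. Indeed, if we cut it along the middle disks
$(v*\alpha)\times\frac12$, each piece is a cone from some $v_R$ over a
component of the surface obtained by compressing $\Sigma$ along the lower
circles.

Beneath each cell $\sigma$ of $Y$ lies a cell $\bar\sigma$ of one higher
dimension:
$$\bar\sigma=v_R*\sigma\ \text{ if }\sigma\subset R,\qquad
\bar\sigma=(v*s)\times I\ \text{ if }\sigma=s\times I,$$
where $s$ is a vertex or an edge of $\alpha$. The cells $v_R$, $e_\alpha$,
$\sigma$ and $\bar\sigma$ decompose the lower half as a mapping cylinder. To
complete $X_D$, add each upper 2-handle as a single 3-cell, bounded by the
annulus between $\beta$ and $\beta'$ and by two new faces $F_\beta$ and
$F_{\beta'}$.

\section{\label{s:sum}The state sum}

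A \emph{ribbon presentation} $P$ consists of finitely many generators,
finitely many cyclic words in them and their inverses, and a cyclic order on
the occurrences of each generator. We define a scalar $Z(P)$ as follows. For
each generator, with $n$ occurrences say, take a separate copy of
$c_1\otimes\cdots\otimes c_n$. Put $c_i$ at the $i$th occurrence, or $S(c_i)$
if the exponent there is $-1$. Multiply out each word in $H$, apply $t$ to it,
and multiply the results. Empty words and unused generators contribute $1$.

The cyclic symmetry of $t$ and $c$ makes $Z(P)$ well defined. Since
$t\circ S=t$, inverting a word does not change it. Since $S(c)=c$, neither does
inverting a generator and reversing its cyclic order. By the counit axiom,
deleting a word has the same effect as applying $\eps$ to it in place of $t$.

\begin{lemma}\label{l:moves}
The following operations affect $Z(P)$ as stated.
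\begin{description}
\item[1.] Doubling. Replace a generator $x$ everywhere by $xx'$, where $x'$ is
a new generator with the same cyclic order. This preserves $Z$.
\item[2.] Elimination. Suppose that $xy$ is one of the words, and that the
generator $x$ does not occur in $y$ and occurs at most once elsewhere. Delete
this word and $x$. Substitute $y^{-1}$ for $x$ at the other occurrence, if any,
with the letters of $y$ keeping their places in the cyclic orders. This
multiplies $Z$ by $d$.
\item[3.] Cancellation. Delete a generator that is unused, or that occurs only
in one adjacent pair $x^{-1}x$. This preserves $Z$.
\end{description}
\end{lemma}
\begin{proof}
1) The $i$th occurrence now receives $c_ic'_i$ or $S(c_ic'_i)$, where $c'$ is a
second copy of $c$. The coproduct is multiplicative and $cc'=c$.

2) If there is another occurrence, we may invert its word so that it is
$x^{-1}$, and use $t(c_1y)S(c_2)=y/d$. Otherwise use $t(cy)=\eps(y)/d$.

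3) This follows from \eqref{e:antipode} and $\eps(c)=1$.
\end{proof}

Let $M$ be a bordism, and let $X$ be a cell decomposition of $\hat M$ that has
the cone points among its vertices. Orient the edges and faces. Take the edges
as generators and the boundaries of the faces as words, and order the faces
around each edge by the right-hand rule. (For edges in the upper boundary,
imagine a collar attached outside.) This is a ribbon presentation. Its value
$Z(X)$ does not depend on the orientations of the edges and faces.

\begin{lemma}\label{l:ball}
Deleting the word of one face $F$ of a 3-cell $B$ does not change $Z(X)$. This
remains true after deleting the words of any faces not in $\bd B$.
\end{lemma}
\begin{proof}
Orient the sphere $\bd B$ by its inward normal. Along an edge, $B$ is a wedge
between two consecutive faces, of which the first runs with the edge and the
second against it. By coassociativity they receive $x_1$ and $S(x_2)$, where
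$x$ is a single tensor factor of a coproduct of $c$. By multilinearity, it
suffices to prove the following claim.

Let $G$ be a connected graph in the oriented sphere with a distinguished face
$F$, all other faces being embedded polygons. Orient each edge and label it by
any $x\in H$. Give $x_1$ to the side that runs with the edge and $S(x_2)$ to
the other side, and let $w_E$ be the product around a face $E$. We claim that
$$\Phi_\lambda(G)=\lambda(w_F)\prod_{E\ne F}t(w_E)$$
is the same for $\lambda=t$ and $\lambda=\eps$. Note that reversing an edge and
applying $S$ to its label changes nothing.

We induct on the number of faces. If $F$ is the only one, then $G$ is a tree.
The edge at a leaf contributes $x_1S(x_2)$ or $S(x_2)x_1$, which is $\eps(x)1$.
Pruning leaves shows that $\Phi_\lambda(G)$ is the product of the counits of the
labels, since $\lambda(1)=1$.

Otherwise some edge separates $F$ from another face $E$. Orient the edges of
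$E$ along its boundary, and let their labels be $x,y^1,\ldots,y^m$, starting
with that edge. Then $w_E=x_1y^1_1\cdots y^m_1$, and $w_F$ contains $S(x_2)$.
Corollary~\ref{c:pull} replaces $t(w_E)$ by $t(xy^1_1\cdots y^m_1)$ and
$S(x_2)$ by $y^1_2\cdots y^m_2$, while the far sides of these $m$ edges now
receive $S(y^i_3)$. That is,
$$\Phi_\lambda(G)=t(xy^1_1\cdots y^m_1)\,\Phi_\lambda(G'),$$
where $G'$ is obtained by erasing the edge labeled $x$, merging $E$ into $F$,
and changing each label $y^i$ to $y^i_2$. The claim for $G'$ gives the claim for
$G$.
\end{proof}

\begin{proposition}\label{p:z}
If $X$ has $n_0(X)$ vertices and $n_1(X)$ edges, then
$$z(M)=d^{\,n_1(X)-n_0(X)}Z(X)$$
depends only on the bordism $M$.
\end{proposition}
\begin{proof}
Bisecting an edge is a doubling, and it preserves $n_1-n_0$. Bisecting a face
is the inverse of an elimination, so it divides $Z$ by $d$, and it adds one
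edge. Bisecting a 3-cell adds a face of a 3-cell, which has no effect by
Lemma~\ref{l:ball}. By Proposition~\ref{p:cut}, $z(M)$ is independent of $X$.

A lower puncture does not change $\hat M$, because the cone on a sphere is a
ball. Filling an upper puncture adds a 3-cell, which does not change the
ribbon presentation or the numbers $n_0$ and $n_1$.
\end{proof}

\section{\label{s:proof}Why every diagram gives the same answer}

Let $D$ be a Heegaard diagram on $\Sigma$ with $n_l$ lower and $n_u$ upper
circles, all oriented. A crossing is \emph{positive} if the lower tangent
followed by the upper tangent gives the orientation of $\Sigma$. Take the lower
circles as generators. Each upper circle spells a word, with a letter
$\alpha^{\pm1}$ for each crossing with $\alpha$, according to its sign. Order
the occurrences of $\alpha$ as the crossings are ordered along $\alpha$. If
$Z(D)$ is the value of this ribbon presentation, then Kuperberg's scalar is
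$$\sharp(D,H)=d^{\,g(\Sigma)}Z(D),$$
where $g$ denotes the sum of the genera of the components. (He uses the
unnormalized traces $dt$ and $dc$ with the factor $d^{\,g(\Sigma)-n_u-n_l}$,
which comes to the same thing. Other conventions for order and orientation
reverse the product or coproduct of $H$, or the orientation of every $M_D$,
and do not affect the invariance.)

\begin{theorem}[Kuperberg]
The scalar $\sharp(D,H)$ depends only on $H$ and the bordism $M=M_D$. More
precisely, if $M$ has $b$ components, then
$$\sharp(D,H)=d^{\,b+g(\bd_-M)}\,z(M).$$
\end{theorem}
\begin{proof}
The right side is an invariant of bordisms by Proposition~\ref{p:z}, since
punctures change neither $b$ nor $g(\bd_-M)$.

Adding a parallel copy of a lower circle punctures $M$ and doubles a generator,
so it changes neither side. After doing this to every lower circle we have
$(*)$, and we can compute $z(M)$ from $X_D$. We remove the cells of $Y$ in order
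of decreasing dimension.

1) Faces. By Lemma~\ref{l:ball} we may delete each $F_{\beta'}$, as a face of
its 2-handle, and then each face $\sigma$ of $Y$, as a face of $\bar\sigma$. The
faces that remain are the $F_\beta$ and the $\bar a$, where $a$ is an edge of
$Y$.

2) Edges. Orient each edge $\bar p$ away from the vertex $p$ of $Y$. Orient
$e_\alpha$ in the direction in which an upper circle crosses $\alpha$
positively. If the edge $a$ of $Y$ runs from $p$ to $q$, then the word of
$\bar a$ is
$$a\;\bar q\;\pi(a)^{-1}\,\bar p^{\,-1},$$
where $\pi(a)=e_\alpha^{\pm1}$ if $a$ crosses $\alpha\times I$, and $\pi(a)$ is
empty if $a$ lies in a region. The generator $a$ occurs once more if it lies
on an upper circle, and otherwise nowhere else. So we may eliminate every $a$,
substituting $\bar p\,\pi(a)\,\bar q^{\,-1}$ for it. This multiplies $Z$ by
$d^{\,n_1(Y)}$ and leaves only the words of the faces $F_\beta$.

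3) Vertices. The upper circles are simple and disjoint. Hence each $\bar p$ now
occurs in just one pair $\bar p^{\,-1}\bar p$ if $p$ lies on an upper circle,
and is unused otherwise. Cancel it.

The generators that remain are the $e_\alpha$, and the word of $F_\beta$ lists
the crossings of $\beta$ with their signs. The faces around $e_\alpha$ were the
rectangles $(v*p)\times I$. The right-hand rule orders them as the points $p$
are ordered along $\alpha$, and the surviving occurrences have kept this order.
We have therefore arrived at the ribbon presentation of $D$, so
$Z(D)=d^{\,n_1(Y)}Z(X_D)$.

It remains to count. If there are $r$ regions, then
$$n_0(X_D)=n_0(Y)+r,\qquad n_1(X_D)=n_1(Y)+n_0(Y)+n_l,$$
so $z(M)=d^{\,n_l-r}Z(D)$. The surfaces $\Sigma$ and $\bd_-M$ have $b$ and $r$
components, and $\chi(\bd_-M)=\chi(\Sigma)+2n_l$. Thus
$g(\Sigma)=b+g(\bd_-M)+n_l-r$, which gives the formula.
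\end{proof}

\section{A remaining question}

Every algebraic step above is an identity between contractions of structure
tensors. The proof therefore also applies to the formal invariant of
\cite[\S7]{Ku}, whose values are such contractions modulo the Hopf algebra
axioms. Kuperberg's proof that the formal invariant separates closed,
irreducible 3-manifolds is a cut-and-paste induction on spheres, disks and
annuli, and our method does not shorten it. Is there a direct way to recover
the manifold from its formal state sum?

\end{document}
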